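\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Heintze-Karcher inequality and anisotropic bridges]{Heintze-Karcher inequality in polyhedra\\ and anisotropic liquid bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove a Heintze-Karcher-type inequality for wetting drops supported on the faces of an arbitrary polyhedron, convex or not, and for an arbitrary smooth elliptic surface tension. The proof centers the Wulff shape at a point lying beyond all the walls, which makes every contact line acute for an associated quasilinear mixed boundary value problem.
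As an application, we determine exactly when a wedge is spanned by an embedded anisotropic capillary hypersurface of constant mean curvature: this happens if and only if it is spanned by a truncated Wulff shape. No restriction is placed on the dimension, the topology or the symmetries of the energy. We also show that such a bridge is a Wulff bridge as soon as one of its two wetted regions is convex.
\end{abstract}

\maketitle

\section{Introduction}

A drop resting on flat walls is in equilibrium when its free surface has constant mean curvature and obeys Young's law along the contact line. For a single wall, Wente \cite{Wente} showed that an embedded equilibrium is a spherical cap. With several walls the drop may form a bridge between them, and two questions arise: for which data does a bridge exist, and what is its shape? Our main purpose is to settle the first question in a wedge, for a general anisotropic surface tension. No reflection argument is available for such energies.

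We first recall the earlier work. For a closed embedded hypersurface $\Si=\partial\Om\subset\R^{n+1}$ with $H>0$, the Heintze-Karcher inequality \cite{HK} reads
\[
\int_\Si\frac1H\rd A\ge\frac{n+1}{n}|\Om|.
\]
Ros \cite{Ros} derived it from Reilly's formula \cite{Reilly} and deduced Alexandrov's theorem, see also \cite{MR}. The anisotropic version is due to He-Li-Ma-Ge \cite{HLMG}. Jia-Xia-Zhang \cite{JXZ} adapted the argument of Ros to capillary hypersurfaces with non-obtuse contact angle in a half-space, by means of a mixed boundary value problem.

In a wedge of opening angle $\alpha$, with contact angles $\theta_1,\theta_2$, spherical bridges exist exactly when $\theta_1+\theta_2>\pi+\alpha$. Using reflection in spheres, McCuan \cite{McCuan} proved that otherwise there is no embedded bridge of ring type in $\R^3$. Park \cite{Park} proved that all embedded ring-type bridges are spherical. Jia-Wang-Xia-Zhang \cite{JWXZ} used a new Heintze-Karcher inequality to exclude bridges of any dimension and topology in the range
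\begin{equation}\label{CF}
|\pi-(\theta_1+\theta_2)|\le\alpha\le\pi-|\theta_1-\theta_2|.
\end{equation}
Their method was carried over to anisotropic energies in \cite{JWXZ2} for the half-space, and by Ma-Ma-Yang \cite{MMY} for the wedge. It requires \eqref{CF}, or its anisotropic analogue, because outside this range the weight in the inequality changes sign. For a recent PDE approach to the right-angled wedge, see \cite{right}.

We now describe our setting. Let $n\ge2$, and let $W\subset\R^{n+1}$ be a convex body whose boundary is smooth and has positive Gauss curvature. We call it the Wulff shape, and we denote its support function by $F$. On a hypersurface $\Si$ with unit normal $\nu$, the anisotropic normal and the anisotropic mean curvature are
\[
\xi=DF(\nu)\in\partial W,\qquad H=\dv_\Si\xi .
\]
In particular $H=n$ on $\partial W$.

Fix unit vectors $N_i$ and hyperplanes $P_i=\{\ip{x}{N_i}=a_i\}$, $i=1,\dots,L$, where $L\ge1$. A \emph{drop} is a bounded connected Lipschitz domain $\Om$ with
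\[
\partial\Om=\Si\cup T_1\cup\dots\cup T_L
\]
and with the following properties.
\begin{itemize}
\item The wetted regions $T_i\subset P_i$ are non-empty, compact, smooth and pairwise disjoint. The outward normal of $\Om$ on $T_i$ is $N_i$.
\item $\Si$ is a smooth, compact, embedded hypersurface with outward normal $\nu$. Its boundary is $\Gamma=\bigcup_i\Gamma_i$, where $\Gamma_i=\Si\cap T_i=\partial T_i$.
\item $\Si$ is transversal to $P_i$ along $\Gamma_i$, and near $T_i$ the set $\Om$ lies in $\{\ip{x}{N_i}<a_i\}$.
\end{itemize}
Neither $\Si$ nor $T_i$ has to be connected. The definition covers drops in any polyhedral container, convex or not, that stay away from the edges. The drop is \emph{capillary}, with wetting constants $\omega_i$, if Young's law
\begin{equation}\label{young}
\ip{\xi}{N_i}=\omega_i\qquad\text{on }\Gamma_i
\end{equation}
holds. Capillary drops with constant $H$ are the critical points of $\int_\Si F(\nu)\rd A+\sum_i\omega_i|T_i|$ at fixed volume. When $W$ is the unit ball, $\omega_i=-\cos\theta_i$.

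Each wall cuts a cap and a slice from the Wulff shape, and together the walls leave a truncated body:
\begin{gather*}
C_i=\{z\in W:\ip{z}{N_i}\ge\omega_i\},\qquad K_i=\{z\in W:\ip{z}{N_i}=\omega_i\},\\
K=\{z\in W:\ip{z}{N_i}\le\omega_i\text{ for all }i\}.
\end{gather*}
We call $\Om$ a \emph{truncated Wulff shape} if $\overline\Om=x_0+rK$ for some $x_0$ and some $r>0$. Let $\bar\nu_i$ be the outward conormal of $T_i$, and let
\[
\cP_i=\int_{\Gamma_i}\ip{\xi}{\bar\nu_i}\rd s .
\]
This positive number is the anisotropic perimeter of $T_i$ with respect to $K_i$.

For the ball, \eqref{CF} says that the \emph{slices} $K_1$ and $K_2$ intersect. Our first result needs only that the \emph{caps} overlap.

\begin{theorem}\label{thmHK}
Let $\Om$ be a capillary drop with $H>0$ on $\Si$. Assume that
\begin{equation}\label{wet}
\text{the caps $C_1,\dots,C_L$ have a common interior point $o$,}
\end{equation}
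and put $\delta_i=\ip{o}{N_i}-\omega_i>0$. Then
\begin{equation}\label{HK}
\int_\Si\frac{F(\nu)-\ip{o}{\nu}}{H}\rd A\ \ge\ \frac{n+1}{n}|\Om|+\sum_{i=1}^L\delta_i\frac{|T_i|^2}{\cP_i}.
\end{equation}
Equality holds if and only if $L=1$ and $\Om$ is a truncated Wulff shape.
\end{theorem}

If $W$ is the ball and all contact angles are acute, then \eqref{wet} holds with $o=0$ in every polyhedron. If in addition the container is a half-space, \eqref{HK} is the inequality of \cite{JXZ}.

When $H$ is constant, the number
\[
f_i=\cP_i-H|T_i|
\]
is the net force with which the drop pulls on the $i$-th wall. Theorem \ref{thmHK} gives an inequality for these forces, and with it an Alexandrov-type theorem.

\begin{theorem}\label{thmforce}
Let $\Om$ be a capillary drop with constant $H=n/r>0$, and assume \eqref{wet}. Then
\begin{equation}\label{force}
\sum_{i=1}^L f_i\,(a_i-r\omega_i)\ \ge\ r\sum_{i=1}^L\delta_i\frac{f_i^2}{\cP_i},
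\end{equation}
with equality if and only if $L=1$ and $\Om$ is a truncated Wulff shape. In particular, if $L\ge 2$, the drop exerts a non-zero force on some wall.
\end{theorem}

\begin{corollary}\label{corcone}
Assume \eqref{wet}, and assume that there are $p,k\in\R^{n+1}$ with $a_i=\ip{p}{N_i}$ and $\omega_i=\ip{k}{N_i}$ for all $i$. Then a capillary drop with constant $H$ has $L=1$ and is a truncated Wulff shape.
\end{corollary}

The vectors $p$ and $k$ exist whenever the $N_i$ are linearly independent. The corollary therefore applies to reentrant wedges and to the exterior of a trihedral corner, as well as to convex ones. No bound on $k$ is required. By comparison, \eqref{CF} means that $k$ can be chosen in $W$.

In the second part of the paper we consider a convex wedge
\[
\mathbf P=\{x:\ip{x}{N_1}<0,\ \ip{x}{N_2}<0\},
\]
where $N_1,N_2$ are linearly independent. A \emph{bridge} is a smooth, compact, connected, embedded hypersurface $\Si\subset\overline{\mathbf P}$ with constant $H$ and $\Si\cap\partial\mathbf P=\partial\Si$, which avoids the edge, meets both faces, is transversal to them, and satisfies \eqref{young}. The bounded component $\Om$ of $\mathbf P\setminus\Si$ is then a drop with $L=2$. Transversality forces $-F(-N_i)<\omega_i<F(N_i)$, so we consider only such constants.

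\begin{theorem}\label{thmwedge}
Let $-F(-N_i)<\omega_i<F(N_i)$ for $i=1,2$.
\begin{itemize}
\item[(i)] A bridge exists if and only if $C_1\cap C_2=\emptyset$. In this case there is one that bounds a truncated Wulff shape.
\item[(ii)] A bridge for which at least one of $T_1,T_2$ is convex bounds a truncated Wulff shape.
\end{itemize}
\end{theorem}

For the ball, $C_1\cap C_2=\emptyset$ is the condition $\theta_1+\theta_2>\pi+\alpha$. Thus (i) extends McCuan's sharp criterion to all smooth elliptic surface tensions, in all dimensions and for all topological types.

Some comments on the method and on its limits follow.

\begin{remark}\
\begin{itemize}
\item[(i)] The proof of Theorem \ref{thmHK} follows the scheme of \cite{Ros}, with constant Neumann data on the walls as in \cite{JXZ}. The anisotropic form of Reilly's argument is known from \cite{CS,WX,DMMN}. Translating the Wulff shape to simplify the boundary condition is an idea from \cite{JWXZ,MMY}, where the origin is moved into $\bigcap_iK_i$. We move it into the interior of $\bigcap_i C_i$ instead. The main analytic step, Proposition \ref{propcorner}, shows that the solution of the mixed problem is then $C^1$ up to $\Gamma$, whatever the Euclidean contact angle is.
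\item[(ii)] The borderline case of Theorem \ref{thmwedge}(i) and the proof of (ii) use the parallel hypersurfaces of \cite{HK,MR,JWXZ}, together with an estimate for the points that reach a wall.
\item[(iii)] Theorem \ref{thmwedge} answers the existence question completely, but it falls short of a full classification. For general $W$ we do not know whether the convexity assumption in (ii) can be dropped. Hypersurfaces that meet the edge are not treated here. For those see \cite{JWXZ,MMY}.
\end{itemize}
\end{remark}

Section \ref{S2} contains the integral identities. In Section \ref{S3} we study the mixed boundary value problem. Theorem \ref{thmHK} is proved in Section \ref{S4}, and a complementary inequality in a wedge is proved in Section \ref{S5}. The remaining results are derived in Section \ref{S6}.

\section{Notations and Preliminaries}\label{S2}

Throughout, $\Om$ is a capillary drop. Let $\mu$ be the outward conormal of $\Si$. Along $\Gamma_i$ there is a function $\theta$ with values in $(0,\pi)$ such that
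\begin{equation}\label{frame}
\nu=-\cos\theta\,N_i+\sin\theta\,\bar\nu_i,\qquad \mu=\sin\theta\,N_i+\cos\theta\,\bar\nu_i .
\end{equation}
The point $\xi$ is the unique maximizer of $\ip{\cdot}{\nu}$ on $W$, and $\ip{\xi}{\nu}=F(\nu)$. The map $d\xi=D^2F(\nu)\circ d\nu$ sends $T\Si$ to itself. It is diagonalizable, with real eigenvalues $\kappa_1,\dots,\kappa_n$ whose sum is $H$.

\begin{lemma}\label{lemslice}
The slice $K_i$ meets the interior of $W$. Moreover $\ip{\xi}{\bar\nu_i}=\max_{z\in K_i}\ip{z}{\bar\nu_i}$ on $\Gamma_i$, and $\cP_i>0$.
\end{lemma}

\begin{proof}
On $\Gamma_i$ we have $\xi\in K_i$. If $K_i$ missed the interior of $W$, its hyperplane would support $W$ at $\xi$. Then $\nu=\pm N_i$, contrary to transversality.

For $z\in K_i$, \eqref{frame} gives
\[
\sin\theta\,\ip{\xi-z}{\bar\nu_i}=\ip{\xi-z}{\nu}\ge0,
\]
with strict inequality if $z$ is interior to $W$. This proves the second claim. The third follows by integration, because $\int_{\Gamma_i}\bar\nu_i\rd s=0$.
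\end{proof}

\begin{remark}\label{remtrans}
Replacing $W$ by $W-o$ replaces $F(\nu)$, $\xi$, $\omega_i$ by $F(\nu)-\ip{o}{\nu}$, $\xi-o$, $\omega_i-\ip{o}{N_i}$. It leaves $H$, $\cP_i$ and $f_i$ unchanged.
\end{remark}

For $\R^{n+1}$-valued maps $A,B$ on a hypersurface $\Si$, set
\begin{equation}\label{Q}
Q(A,B)=\ip{A}{\nu}\dv_\Si B-\ip{D_{A^T}B}{\nu},
\end{equation}
where $A^T$ is the tangential part of $A$. We shall need the following balancing formula and Minkowski-type formula.

\begin{proposition}\label{propmink}
If $H$ is constant, then
\begin{gather}
\sum_i f_iN_i=0,\label{balance}\\
\int_\Si F(\nu)\rd A+\sum_i\omega_i|T_i|-\frac{n+1}{n}H|\Om|=\frac1n\sum_ia_if_i.\label{mink}
\end{gather}
\end{proposition}

\begin{proof}
The field $Z=\ip{A}{\nu}\xi-\ip{\xi}{\nu}A$ is tangent to $\Si$. In its divergence the two terms containing $d\nu$ cancel by symmetry, so
\[
\dv_\Si Z=Q(A,\xi)-Q(\xi,A)=H\ip{A}{\nu}-Q(\xi,A).
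\]
By \eqref{frame} we have $\nu\wedge\mu=\bar\nu_i\wedge N_i$. Hence on $\Gamma_i$,
\[
\ip{Z}{\mu}=\omega_i\ip{A}{\bar\nu_i}-\ip{\xi}{\bar\nu_i}\ip{A}{N_i}.
\]

For constant $A$ the divergence theorem gives $H\int_\Si\nu\rd A=-\sum_i\cP_iN_i$. Since $\int_\Si\nu\rd A=-\sum_i|T_i|N_i$, we obtain \eqref{balance}.

For $A=x$ we have $Q(\xi,x)=nF(\nu)$, and therefore
\[
\int_\Si\big(H\ip{x}{\nu}-nF(\nu)\big)\rd A=\sum_i\big(n\omega_i|T_i|-a_i\cP_i\big).
\]
Now \eqref{mink} follows from $\int_\Si\ip{x}{\nu}\rd A=(n+1)|\Om|-\sum_ia_i|T_i|$.
\end{proof}

\section{A Mixed Boundary Value Problem}\label{S3}

In this section and the next we assume \eqref{wet}. By Remark \ref{remtrans} we may take $o=0$, so that
\begin{equation}\label{normal}
F>0\ \text{ on }\R^{n+1}\setminus\{0\},\qquad \omega_i=-\delta_i<0 .
\end{equation}

Let $V=F^2/2$. This function is $C^{1,1}$ and is smooth away from $0$, where $D^2V$ lies between two positive multiples of the identity. The map $DV$ is strictly monotone and positively homogeneous of degree one, and $\ip{DV(q)}{q}=F(q)^2$. Its inverse is $DV^*$, where $V^*$ is one half of the squared gauge function of $W$.

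Given constants $r_i>0$, consider the problem
\begin{equation}\label{BVP}
\begin{cases}
\dv X=n+1&\text{in }\Om,\\
u=0&\text{on }\Si,\\
\ip{X}{N_i}=r_i\omega_i&\text{on }T_i,
\end{cases}
\qquad\text{where }X=DV(\nabla u).
\end{equation}
It has a unique weak solution, namely the minimizer of
\[
\int_\Om\big(V(\nabla u)+(n+1)u\big)\rd x-\sum_ir_i\omega_i\int_{T_i}u\rd A
\]
among $H^1$ functions vanishing on $\Si$. The solution is bounded, by the usual truncation argument. Strict monotonicity of $DV$ gives the weak comparison principle.

We use the following standard facts about bounded weak solutions $w$ of $\dv DV(\nabla w)=\mathrm{const}$, see \cite{LU,Lieb,GT}.
\begin{itemize}
\item[(R1)] In the interior, $w$ is $W^{2,2}_{\rm loc}$. It is $C^{1,\gamma}$ for some $\gamma>0$ in the interior, and also up to any smooth open boundary portion on which either $w=0$ or the conormal derivative is constant. The local $C^{1,\gamma}$ norm is bounded in terms of $V$, $\sup|w|$, the constant data and the local geometry.
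\item[(R2)] Where $\nabla w\neq0$, the function $w$ is smooth, also up to such boundary portions. The local $C^{2,\gamma}$ norm is bounded in terms of the same quantities and a positive lower bound for $|\nabla w|$.
\end{itemize}
In particular $u\in C^1(\overline\Om\setminus\Gamma)$. The behavior of $u$ at $\Gamma$ depends on the sign in \eqref{normal}.

Extend $\Si$ slightly beyond $\Gamma$. Let $\rho$ be the signed distance to the extension, defined near $\Si$ and positive in $\Om$.

\begin{lemma}\label{lembarrier}
There are constants $0<m<M$ such that $-M\rho\le u\le-m\rho$ in $\Om$ near $\Si$.
\end{lemma}

\begin{proof}
We first show that $u<0$ on $\overline\Om\setminus\Si$. Testing \eqref{BVP} with $u^+$ and using $\omega_i<0$ gives $u\le0$. If $y+sW\subset\Om$, the function $V^*(x-y)-s^2/2$ solves the equation and vanishes on $\partial(y+sW)$. By comparison, $u(y)\le-s^2/2$. If $u$ vanished at a point of $T_i\setminus\Gamma_i$, then $\nabla u=sN_i$ there for some $s\ge0$. This would give $\ip{X}{N_i}=sF(N_i)^2\ge0$, which contradicts the boundary condition.

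By transversality, $\rho$ is comparable to $\dist(\cdot,\Si)$ in $\Om$ near $\Si$. For small $\rho_0$, consider the collar $U=\{x\in\Om\text{ near }\Si:\rho(x)<\rho_0\}$. Its boundary consists of $\Si$, a compact subset of $\{\rho=\rho_0\}$, and parts of the $T_i$ close to $\Gamma_i$. The field $Y=DV(-\nabla\rho)$ is smooth on $\overline U$ and equals $F(\nu)\xi$ on $\Si$. By \eqref{young} and \eqref{normal}, we can choose $\rho_0$ so small that $\ip{Y}{N_i}\le-c<0$ on $T_i\cap\overline U$.

For small $m>0$, the function $w=-m\rho$ satisfies
\[
\dv DV(\nabla w)=m\dv Y\le n+1,\qquad \ip{DV(\nabla w)}{N_i}=m\ip{Y}{N_i}\ge r_i\omega_i,
\]
and $w\ge u$ on $\{\rho=\rho_0\}$. Hence $u\le-m\rho$ in $U$.

For the lower bound take $w=-A(1-e^{-b\rho})$. Then $DV(\nabla w)=Abe^{-b\rho}Y$, and
\[
\dv DV(\nabla w)=Abe^{-b\rho}\big(\dv Y+bF(-\nabla\rho)^2\big).
\]
Choose first $b$ and then $A$ large. Then $\dv DV(\nabla w)\ge n+1$ in $U$, $\ip{DV(\nabla w)}{N_i}\le r_i\omega_i$ on $T_i\cap\overline U$, and $w\le u$ on $\{\rho=\rho_0\}$. Hence $u\ge w\ge-Ab\rho$ in $U$.
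\end{proof}

Next we classify the blow-ups at $\Gamma$. Fix a point of $\Gamma_i$, and let $\nu,\xi$ denote the normals at that point. We drop the index $i$ and set
\[
D=\{z:\ip{z}{\nu}<0,\ \ip{z}{N}<0\},\qquad \ell(z)=\frac{\ip{z}{\nu}}{F(\nu)} .
\]
Let $E$ be the edge of $D$. Note that $\ell<0$ in $D$, and that $DV(t\nabla\ell)=t\xi$ for $t>0$.

\begin{lemma}\label{lemliouville}
Let $v\in C^1(\overline D\setminus E)$ be a weak solution of
\[
\dv DV(\nabla v)=0\ \text{ in }D,\qquad \ip{DV(\nabla v)}{N}=r\omega\ \text{ on the face }\{\ip{z}{N}=0\}.
\]
If $v/\ell$ lies between two positive constants in $D$, then $v=r\ell$.
\end{lemma}

\begin{proof}
Let $t^*=\sup_D v/\ell$ and $t_*=\inf_D v/\ell$. It suffices to prove that $t^*\le r\le t_*$. Let $t$ be either of these two numbers.

The problem and the range of $v/\ell$ are invariant under $v\mapsto v(e+s\,\cdot)/s$, for $e\in E$ and $s>0$. Apply these maps to move an extremizing sequence onto the unit circle of $E^\perp$. By (R1), a subsequence of the transformed functions converges in $C^1_{\rm loc}(\overline D\setminus E)$ to a solution $\tilde v$. Put $w=\tilde v-t\ell$. Then $w\ge0$ for the supremum and $w\le0$ for the infimum. Moreover $w(z_0)=0$ at a limit point $z_0\in\overline D\setminus E$ of the sequence.

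If $z_0$ lies on the face $\{\ell=0\}$, then also $\nabla w(z_0)=0$. Indeed, the functions vanish on this face, and near it their quotient by $\ell$ is the average of $F(\nu)$ times their $\nu$-derivative over a normal segment.

\smallskip
\noindent\textbf{Case 1.} $z_0\in D$, or $z_0$ lies on the face $\{\ell=0\}$.

Here $\nabla\tilde v(z_0)=t\nabla\ell\ne0$. By (R2), $w$ is smooth near $z_0$, and it solves $V_{ab}(\nabla\tilde v)w_{ab}=0$. The strong maximum principle and Hopf's lemma show that $w=0$ near $z_0$. The same argument applies at every interior zero of $w$, so $w\equiv0$. The boundary condition now reads $t\omega=r\omega$, so $t=r$.

\smallskip
\noindent\textbf{Case 2.} $z_0$ lies on the face $\{\ip{z}{N}=0\}$.

For the supremum, $\nabla w(z_0)=-sN$ with $s\ge0$. By monotonicity of $DV$,
\[
r\omega=\ip{DV(t^*\nabla\ell-sN)}{N}\le\ip{DV(t^*\nabla\ell)}{N}=t^*\omega .
\]
Since $\omega<0$, this gives $t^*\le r$. For the infimum the inequalities are reversed, and we get $t_*\ge r$.
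\end{proof}

\begin{proposition}\label{propcorner}
The field $X$ extends continuously to $\overline\Om$, with $X=r_i\xi$ on $\Gamma_i$. Apart from $\Gamma$, it is smooth on a neighborhood of $\partial\Om$ in $\overline\Om$, and
\begin{equation}\label{decay}
\dist(x,\Gamma)\,|DX(x)|\to0\qquad\text{as }\dist(x,\Gamma)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $y_j\in\overline\Om\setminus\Gamma$ converge to $x_*\in\Gamma_i$. Let $x_j\in\Gamma_i$ be a nearest point to $y_j$, let $\varepsilon_j=|y_j-x_j|$, and set
\[
u_j(z)=\varepsilon_j^{-1}u(x_j+\varepsilon_jz).
\]
The rescaled domains converge to the dihedral domain $D$ at $x_*$, and each face converges smoothly. The function $u_j$ solves the equation with right-hand side $(n+1)\varepsilon_j$, and its boundary conditions are those of $u$.

By Lemma \ref{lembarrier} and (R1), a subsequence converges in $C^1$, locally away from $E$ and up to the two faces. The limit satisfies the hypotheses of Lemma \ref{lemliouville}, so it equals $r_i\ell$. Its gradient does not vanish. By (R2), the convergence therefore holds in $C^2$.

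The points $(y_j-x_j)/\varepsilon_j$ accumulate only on the unit circle of $E^\perp$. Evaluating at them, we obtain $X(y_j)\to r_i\xi(x_*)$ and $\varepsilon_j|DX(y_j)|\to0$ along the subsequence. As the sequence $y_j$ was arbitrary, this proves continuity at $\Gamma$ and \eqref{decay}.

Finally, $\nabla u\ne0$ on all of $\partial\Om$. On $\Si$ this follows from Lemma \ref{lembarrier}, and on $T_i$ from $\ip{X}{N_i}\neq0$. Smoothness then follows from (R2).
\end{proof}

\section{Heintze-Karcher Inequality in a Polyhedron}\label{S4}

\begin{proof}[Proof of Theorem \ref{thmHK}]
We keep the normalization \eqref{normal}, and solve \eqref{BVP} with
\begin{equation}\label{ri}
r_i=\frac{n|T_i|}{\cP_i}.
\end{equation}

By (R1), $X\in W^{1,2}_{\rm loc}(\Om)$. Almost everywhere on $\{X=0\}$ we have $DX=0$. Since $\dv X=n+1$, this set has measure zero. Elsewhere $DX=D^2V(\nabla u)D^2u$ is the product of a positive definite matrix and a symmetric one, so it is diagonalizable with real eigenvalues. Consequently
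\begin{equation}\label{newton}
(\dv X)^2-\operatorname{tr}\big((DX)^2\big)\le n(n+1)\qquad\text{a.e. in }\Om,
\end{equation}
with equality only where $DX$ is the identity.

The left-hand side of \eqref{newton} is the divergence of $R=(\dv X)X-D_XX$. We integrate it over $\Om_\varepsilon=\{x\in\Om:\dist(x,\Gamma)>\varepsilon\}$. For small $\varepsilon$, the field $X$ is smooth near $\partial\Om_\varepsilon$. It can thus be approximated in $W^{1,2}(\Om_\varepsilon)$ by smooth fields that agree with it near the boundary, and this justifies the divergence theorem. On any hypersurface, the normal component of $R$ is $Q(X,X)$, in the notation \eqref{Q}. There are three contributions.

\smallskip
\noindent\textbf{The free surface.} On $\Si$ the gradient $\nabla u$ is a positive multiple of $\nu$, so $X=\lambda\xi$ with $\lambda=F(\nabla u)$. The two terms containing $\nabla\lambda$ cancel, and $d\xi$ is tangential. Hence
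\[
Q(X,X)=\lambda^2F(\nu)H .
\]

\smallskip
\noindent\textbf{The walls.} On $T_i$ the normal component of $X$ is constant, so $Q(X,X)=r_i\omega_i\dv_{T_i}X$. We apply the divergence theorem in $P_i$ and then Proposition \ref{propcorner}. As $\varepsilon\to0$, the contribution of $T_i$ tends to
\[
r_i\omega_i\int_{\Gamma_i}\ip{r_i\xi}{\bar\nu_i}\rd s=r_i^2\omega_i\cP_i=nr_i\omega_i|T_i| .
\]

\smallskip
\noindent\textbf{The tube around $\Gamma$.} Its area is $O(\varepsilon)$, and $|R|=o(1/\varepsilon)$ on it by \eqref{decay}. Its contribution tends to zero.

\smallskip
Let $\mathcal D\ge0$ be the integral over $\Om$ of the difference of the two sides of \eqref{newton}. Letting $\varepsilon\to0$ and using monotone convergence, we find
\begin{equation}\label{reilly}
n(n+1)|\Om|=\mathcal D+\int_\Si\lambda^2F(\nu)H\rd A+n\sum_ir_i\omega_i|T_i| .
\end{equation}
Integrating the equation $\dv X=n+1$ gives
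\begin{equation}\label{flux}
(n+1)|\Om|=\int_\Si\lambda F(\nu)\rd A+\sum_ir_i\omega_i|T_i| .
\end{equation}
Subtract $2n$ times \eqref{flux} from \eqref{reilly} and complete the square. The result is
\begin{multline*}
n^2\int_\Si\frac{F(\nu)}{H}\rd A+n\sum_ir_i\omega_i|T_i|-n(n+1)|\Om|\\
=\mathcal D+\int_\Si F(\nu)H\Big(\lambda-\frac nH\Big)^2\rd A\ \ge\ 0 .
\end{multline*}
In view of \eqref{ri} and $\omega_i=-\delta_i$, this is \eqref{HK}.

Suppose that equality holds. Then $\mathcal D=0$, so $X=x-x_0$ for some $x_0$. It follows that $u=V^*(x-x_0)-r^2/2$ for some $r>0$. Thus $\Om$ lies in the interior of $x_0+rW$, and $\Si\subset x_0+r\partial W$, with $x=x_0+r\xi$ on $\Si$.

By \eqref{young}, $\Gamma_i$ lies in the relative boundary of $x_0+rK_i$, and therefore $T_i=x_0+rK_i$. The connected set $\Om$ misses these slices and lies on their inner side, so it is contained in the interior of $x_0+rK$. That interior does not meet $\partial\Om$. Hence $\overline\Om=x_0+rK$. In particular, the $K_i$ are pairwise disjoint subsets of $K$.

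Assume that $L\ge2$, and take $q\in K_1$. Then $\ip{q}{N_2}<\omega_2<\ip{o}{N_2}$, so the open segment from $q$ to $o$ meets $K_2$. On this segment $\ip{\cdot}{N_1}>\omega_1$, which contradicts $K_2\subset K$. Hence $L=1$.

Conversely, let $L=1$ and let $\Om$ be a truncated Wulff shape. Then $H$ is constant, and $f_1=0$ by \eqref{balance}. Formula \eqref{mink} is then the equality in \eqref{HK}.
\end{proof}

\section{Heintze-Karcher Inequality for Non-Overlapping Caps}\label{S5}

In this section $\Si$ is a bridge in the wedge $\mathbf P$, and $C_1,C_2$ have no common interior point. Then
\begin{equation}\label{KiK}
K_1\cup K_2\subset K .
\end{equation}
Indeed, suppose that a point of $K_1$ interior to $W$ had $\ip{\cdot}{N_2}>\omega_2$. A small displacement in the direction $N_1$ would give an interior point of both caps. By Lemma \ref{lemslice}, the points of $K_1$ interior to $W$ are dense in $K_1$, so $K_1\subset K$. The same argument applies to $K_2$.

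Since $N_1,N_2$ are linearly independent, \eqref{balance} gives
\begin{equation}\label{zeroforce}
f_1=f_2=0,\qquad H=\frac{\cP_i}{|T_i|}>0 .
\end{equation}

\begin{proposition}\label{propray}
Suppose that $0\in K_1$, so that $\omega_1=0$ and $\omega_2\ge0$. If $\omega_2>0$, suppose also that $T_2$ is convex. Then
\begin{equation}\label{HK2}
\frac{n+1}{n}|\Om|\le\int_\Si\frac{F(\nu)}{H}\rd A+\omega_2\frac{|T_2|^2}{\cP_2}.
\end{equation}
If equality holds, then $\kappa_1=\dots=\kappa_n$ everywhere on $\Si$.
\end{proposition}

\begin{proof}
Fix $y\in\Om$. Since $0\in W$, the bodies $B_t=y+tW$ increase with $t$. Put $t_y=-\ip{y}{N_2}/\omega_2$, with $t_y=\infty$ if $\omega_2=0$. Let $\tau>0$ be the supremum of all $t<t_y$ such that $B_t\cap\Si=\emptyset$.

For $t<\tau$, the convex set $B_t\cap\mathbf P$ contains $y$ and misses $\partial\Om$, so it lies in $\Om$. By \eqref{KiK} it contains $y+tK_1$, and hence $\tau<\infty$. Passing to the limit along segments from $y$, we obtain
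\begin{equation}\label{inside}
B_\tau\cap\overline{\mathbf P}\subset\overline\Om .
\end{equation}

\smallskip
\noindent\textbf{Case 1.} $\tau<t_y$.

There is a point $x=y+\tau z\in\Si$ with $z\in W$. Suppose that $x\in\Gamma_i$. Then
\[
\ip{z}{N_i}=-\frac{\ip{y}{N_i}}{\tau}>\omega_i=\ip{\xi(x)}{N_i}.
\]
So $z\ne\xi(x)$, and $x+s(\xi(x)-z)\in B_\tau\cap\mathbf P$ for small $s>0$. By \eqref{inside}, $\ip{\xi(x)-z}{\nu(x)}\le0$. This is impossible, because $\xi(x)$ is the unique maximizer of $\ip{\cdot}{\nu(x)}$ on $W$.

Hence $x\in\Si\cap\mathbf P$, and $B_\tau$ touches $\Si$ from inside at $x$. Therefore
\[
y=x-\tau\xi(x),\qquad \tau\max_j\kappa_j(x)\le1 .
\]
In this range, the Jacobian of $(x,t)\mapsto x-t\xi(x)$ is $F(\nu)\prod_j(1-t\kappa_j)\ge0$. By the area formula and the AM-GM inequality, the points $y$ of Case 1 fill a volume of at most
\begin{equation}\label{amgm}
\int_\Si F(\nu)\int_0^{1/\max\kappa_j}\prod_{j=1}^n(1-t\kappa_j)\rd t\rd A\le\frac{n}{n+1}\int_\Si\frac{F(\nu)}H\rd A .
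\end{equation}

\smallskip
\noindent\textbf{Case 2.} $\tau=t_y$.

Here $\omega_2>0$, and $y+\tau K_2\subset T_2$ by \eqref{KiK} and \eqref{inside}. Let $A_t=\{y:y+tK_2\subset T_2\}$. This convex set lies in a hyperplane parallel to $P_2$, at distance $t\omega_2$ from it.

Write $\mathsf V(A)$ for the $n$-dimensional mixed volume $\mathsf V(A,T_2,\dots,T_2)$, after translating $A$ into $P_2$. It is monotone and Minkowski linear in $A$, and Minkowski's first inequality states that $\mathsf V(A)\ge|A|^{1/n}|T_2|^{(n-1)/n}$, see \cite{Sch}. By Lemma \ref{lemslice}, $\mathsf V(K_2)=\cP_2/n$. If $A_t\neq\emptyset$, we deduce that
\[
|A_t|^{1/n}|T_2|^{(n-1)/n}+\frac{t\,\cP_2}{n}\le \mathsf V(A_t+tK_2)\le|T_2| .
\]
The points of Case 2 thus fill a volume of at most
\[
\omega_2\int_0^\infty|T_2|\Big(1-\frac{t\,\cP_2}{n|T_2|}\Big)_+^n\rd t=\frac n{n+1}\,\omega_2\frac{|T_2|^2}{\cP_2}.
\]

\smallskip
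Adding the two bounds gives \eqref{HK2}. If equality holds, it also holds in \eqref{amgm}, so the $\kappa_j$ coincide wherever $F(\nu)>0$. There is at most one unit vector at which $F$ vanishes. Since $H>0$, the normal $\nu$ is not constant on any open set. Hence the set $\{F(\nu)>0\}$ is dense in $\Si$, and the last claim follows by continuity.
\end{proof}

\section{Alexandrov-Type Theorems}\label{S6}

\begin{proof}[Proof of Theorem \ref{thmforce}]
By Remark \ref{remtrans} and \eqref{balance}, both sides of \eqref{force} are unchanged when $W$ is translated. We may therefore assume that $o=0$, so that $\delta_i=-\omega_i$. Multiply \eqref{HK} by $H$ and insert the result into \eqref{mink}. This gives
\[
\frac1n\sum_ia_if_i\ge\sum_i\omega_i\Big(|T_i|-\frac{H|T_i|^2}{\cP_i}\Big)=\sum_i\omega_i\frac{|T_i|f_i}{\cP_i}.
\]
Since $n|T_i|=r(\cP_i-f_i)$, this is \eqref{force}. Equality holds exactly when it holds in \eqref{HK}. If all $f_i$ vanish, then equality holds, and so $L=1$.
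\end{proof}

\begin{proof}[Proof of Corollary \ref{corcone}]
Pair \eqref{balance} with $p$, with $k$ and with $o-k$. We get
\[
\sum_if_ia_i=\sum_if_i\omega_i=\sum_if_i\delta_i=0 .
\]
If $H\le0$, then every $f_i$ is positive, which contradicts the last identity. So $H>0$ and Theorem \ref{thmforce} applies. The left-hand side of \eqref{force} is zero and the right-hand side is non-negative, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwedge}]
Suppose first that $C_1\cap C_2=\emptyset$. Then $K$ is a convex body with two disjoint flat faces $K_1$ and $K_2$. Choose $k$ with $\ip{k}{N_i}=\omega_i$ for $i=1,2$. The curved part of $\partial(K-k)$ is then a bridge with $H=n$.

Now let $\Si$ be any bridge. By Corollary \ref{corcone}, the caps have no common interior point, so Section \ref{S5} applies. We treat the following two situations together.

\smallskip
\noindent\textbf{Case 1.} $C_1\cap C_2\ne\emptyset$.

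Join a point of $K_1$ to a point of $C_1\cap C_2$ by a segment. This segment lies in $C_1$, and by \eqref{KiK} it contains a point of $K_2$. By \eqref{KiK} again, that point lies in $K_1$. We translate $W$ so that it becomes the origin. Then $\omega_1=\omega_2=0$.

\smallskip
\noindent\textbf{Case 2.} One of the wetted regions, say $T_2$, is convex.

We translate $W$ so that $0\in K_1$.

\smallskip
In both cases Proposition \ref{propray} applies. By \eqref{zeroforce} and \eqref{mink}, equality holds in \eqref{HK2}. Hence $d\xi$ is $1/r$ times the identity, where $r=n/H$. Since $\Si$ is connected, $x-r\xi$ is a constant $x_0$ on $\Si$. By \eqref{young}, $\Gamma_i$ lies in the relative boundary of $x_0+rK_i$, and so
\[
T_i=x_0+rK_i,\qquad i=1,2 .
\]

In Case 1 this gives $x_0\in T_1\cap T_2$, which is impossible. This completes the proof of (i).

In Case 2 we have $(x_0+rW)\cap\overline{\mathbf P}=x_0+rK$. The sets $\Si$, $T_1$ and $T_2$ all lie in the boundary of this convex body. Hence $\overline\Om=x_0+rK$, which proves (ii).
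\end{proof}

\end{document}
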